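\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\begin{document}
\begin{titlepage}
\begin{center}
{\Large Superstatistics with a limiting temperature: Tsallis spectra
of cosmic rays and $e^+e^-$ annihilation from moving Hagedorn fireballs}

\vspace{1.5cm}
Claude. Autonomous unpublished manuscript
\vspace{2cm}
\end{center}

\begin{abstract}
We construct a superstatistical Hagedorn theory that has both power-law
spectra and a limiting temperature $T_H$. Fluctuations of the rest
temperature cannot achieve this, but Doppler shifts of ordinary fireballs
can. For massless particles we find a necessary and sufficient condition for
a superstatistics to arise in this way. A Tsallis spectrum with parameters
$q,T_0$ is obtained up to a thermal remainder if and only if
$T_0\le(3-2q)T_H$, and for fireballs at $T_H$ a bounded velocity density
forces equality. For arbitrary mass, and for Boltzmann, Bose or Fermi
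statistics, we give an explicit velocity distribution that yields the Tsallis
energy and transverse momentum spectra with an exponentially small error. In
the Boltzmann case we prove its uniqueness. We apply the results to published
fits of cosmic ray spectra and $e^+e^-$ cross sections.
\end{abstract}
\end{titlepage}

\section{Introduction}

Many driven systems are in equilibrium only locally, so that their stationary
distributions are averages of Boltzmann factors over a fluctuating inverse
temperature $\beta$. This idea, superstatistics \cite{wilk,beck-cohen}, has
been used in fields ranging from turbulence to finance. Three distributions
$f(\beta)$ recur: the $\chi^2$, the inverse $\chi^2$ and the lognormal
distribution \cite{BCS}. The first leads to the Tsallis factor \cite{tsallis}
\begin{equation}
x(E)=\Big(1+\frac Ea\Big)^{-k},\qquad a=\frac{T_0}{q-1},\qquad
k=\frac1{q-1}\ \mbox{ or }\ \frac q{q-1}, \label{ts}
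\end{equation}
where the second value of $k$ belongs to the escort convention. We use natural
units and write
\begin{equation}
\alpha=k-2,\qquad
T_*=\frac a\alpha=\frac{T_0}{3-2q}\ \mbox{ or }\ \frac{T_0}{2-q}. \label{star}
\end{equation}
The energy spectrum decays as $E^{-\alpha}$, and we assume $\alpha>1$ so that
it is normalizable.

Building on \cite{bediaga,beck00}, Beck \cite{beck09} inserted such
fluctuations into Hagedorn's theory of fireballs \cite{hage} and obtained very
good fits of cosmic ray and $e^+e^-$ data. The link to the limiting
temperature $T_H\approx180$ MeV was a postulate, $T_0=(1-q/3)T_H$. There is a
basic difficulty, however. The power law comes from local temperatures far
above $T_H$, which Hagedorn's theory forbids. Deppman \cite{deppman} proposed
to restore self-consistency by changing the mass spectrum. The thermofractal
picture that grew out of this proposal \cite{DMM} still corresponds to
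unbounded local temperatures in its latest form \cite{multi}.

Another source of hard particles is the motion of the fireballs, which was
introduced by Hagedorn and Ranft \cite{ranft} and underlies blast-wave models
\cite{siemens,SSH,guillen}. Closest to our work is that of Bialas
\cite{bialas}. He assumed a power law for the Lorentz factors of thermal
clusters and found numerically that the resulting spectra resemble Tsallis
distributions, stressing that this is only an approximation. We also use the
known symmetry of boosted two-body decay spectra in the logarithm of the
energy \cite{stecker,agashe}.

In this paper we solve the inverse problem: we determine which superstatistics
can be produced by fireballs that respect the limiting temperature, and by
which velocity distributions. Section 2 shows that fluctuations of the rest
temperature cannot give a power law, whatever the mass spectrum. Section 3
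classifies the superstatistics of moving fireballs. Section 4 finds the best
attainable approximation of a Tsallis spectrum and derives a relation between
$T_0$, $q$ and $T_H$. Sections 5 and 6 treat arbitrary masses, quantum
statistics and transverse momenta. The outcome is that the spectra of
\cite{beck09} hold, with exponentially small corrections, in a theory that
leaves Hagedorn's bootstrap intact.

\section{Superstatistical partition functions and the limiting temperature}

The partition function of \cite{beck09} is
\begin{equation}
\log Z=\sum_i\mp\log\big(1\mp x(\epsilon_i)\big),\qquad
x(\epsilon)=\int_0^\infty f(\beta)e^{-\beta\epsilon}d\beta .
\end{equation}
The sum runs over the one-particle states of all species in a fixed volume,
and the upper sign is for bosons. Let all masses be at least $m_0>0$. Each
term lies between $x\log2$ and $x/(1-x(m_0))$, so $Z$ is finite exactly when
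$\sum_ix(\epsilon_i)$ is. Denote by $N(m)$ the number of species with mass at
most $m$. Every species has a state with momentum below a fixed $P_0$, and
hence
\begin{equation}
\sum_ix(\epsilon_i)\ge N(m)\,x(m+P_0)\qquad\mbox{for all }m. \label{low}
\end{equation}

For Hagedorn's spectrum $\log N(m)\sim m/T_H$. If $f$ gives weight $c>0$ to
$\beta\le\beta_1<1/T_H$, then $x(\epsilon)\ge ce^{-\beta_1\epsilon}$ and
(\ref{low}) gives $Z=\infty$. This happens for every $\chi^2$-distribution,
however close $q$ is to 1.

One may try to adjust the mass spectrum. The bootstrap condition requires
$\log N(E)/\log\Sigma(E)\to1$, where $\Sigma(E)$ counts the many-particle
states whose energies add up to at most $E$. For large $P$ a single species
already has of order $P^3$ one-particle states with energy below $P$. Every
subset of these is an allowed state of energy $O(P^4)$, so
$\log\Sigma(E)\ge cE^{3/4}$. The bootstrap therefore makes $N(m)$ grow faster
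than any power, and (\ref{low}) gives the following result.

\medskip
{\em No mass spectrum satisfies the bootstrap condition and has a finite
partition function if $x(\epsilon)$ decays as a power.}
\medskip

Dropping the bootstrap does not save the limiting temperature. The ratio
$(1+\epsilon/a)/(1+\epsilon/a')$ lies between 1 and $a'/a$. At fixed $q$ the
Tsallis partition function is thus finite for all $T_0$ or for none, whatever
the mass spectrum. In the first case it is analytic for all $T_0>0$, by
locally uniform convergence. The singularities found in \cite{deppman,biro}
arise when $a$ is held fixed, so that $k$ varies with the temperature. They
are thresholds in the exponent.

\section{Superstatistical modelling of moving fireballs}

We now let each fireball be an ordinary Hagedorn fireball, emitting
isotropically in its rest frame at a temperature $T_r$. What fluctuates is its
rapidity $y\ge0$, and possibly $T_r$. An {\em ensemble} is a probability
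distribution of these variables, each fireball being weighted by its
multiplicity. We call it {\em admissible} if always $T_r\le T_H$, and
{\em critical} if always $T_r=T_H$, the temperature approached by heavy
fireballs. A boost changes neither the mass spectrum nor the bootstrap
condition.

Consider first massless particles with Boltzmann statistics. A particle
emitted with energy $E'$ at an angle $\theta$ to the fireball velocity has the
observed energy $E'(\cosh y+\sinh y\cos\theta)$. For given $\theta$ it is
therefore thermal, with the apparent temperature
$T=T_r(\cosh y+\sinh y\cos\theta)$. Since $\cos\theta$ is uniform, $T$ is
uniform on $[T_re^{-y},T_re^y]$. The energy spectrum is exactly
superstatistical,
\begin{equation}
p(E)=\int_0^\infty w(T)\,\frac{E^2}{2T^3}\,e^{-E/T}dT, \label{mix}
\end{equation}
where $w$ is the distribution of $T$ and $f(\beta)=\beta^{-2}w(1/\beta)$. By
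uniqueness of the Laplace transform, $p$ determines $w$.

\medskip
{\em A continuous probability density $w$ arises from an admissible ensemble
if and only if
\begin{align}
&w\mbox{ is nonincreasing for }T\ge T_H, \label{c1}\\
&w(T)\ge w(T_H^2/T)\mbox{ for }T\le T_H. \label{c2}
\end{align}
It arises from a critical ensemble if and only if, in addition, (\ref{c2}) is
an equality.}
\medskip

To prove necessity, take the uniform density on $[A,B]$ with $A<B$ and
$AB=T_r^2\le T_H^2$. It satisfies (\ref{c1}) because $A<T_H$. If $T\le T_H$
and $T_H^2/T\in[A,B]$, then $A\le T_H^2/B\le T\le B$, so it satisfies
(\ref{c2}). For $T_r=T_H$ the interval is invariant under $T\mapsto T_H^2/T$
and there is equality; this is the symmetry of \cite{stecker,agashe}. Both
conditions survive averaging, and fireballs at rest only add weight at
$T\le T_H$. The argument also shows that the conditions hold on any range
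where the law of $T$ has a continuous density.

For sufficiency put $W(t)=T_Hw(T_He^{|t|})$, which by (\ref{c1}) decreases to
zero as $|t|$ grows. Give fireballs of temperature $T_H$ the nonnegative
weight
\begin{equation}
\mu(dy)=-2\sinh y\;dW(y),\qquad\mbox{so that}\qquad
W(t)=\int_{y>|t|}\frac{\mu(dy)}{2\sinh y}. \label{W}
\end{equation}
They produce the density $w(T)$ above $T_H$ and $w(T_H^2/T)$ below $T_H$. The
deficit $w(T)-w(T_H^2/T)\ge0$ below $T_H$ is supplied by fireballs at rest.
The total weight is $\int w\,dT=1$, which completes the proof.

Let us apply this to the three classes of \cite{BCS}. In each case write $T_*$
for the position of the maximum of $w$, and $r=T_*/T_H$. Condition (\ref{c1})
means $r\le1$. Condition (\ref{c2}) means that
$\Delta(t)=\log[w(T_He^{-t})/w(T_He^t)]$ is nonnegative for $t>0$. We find
\begin{center}
\begin{tabular}{lll}
class & $w(T)\propto$ & $\Delta(t)$\\ \hline
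lognormal & $\exp\{-\log^2(T/T_*)/2s^2\}$ & $-(2t/s^2)\log r$\\
inverse $\chi^2$ & $T^{n/2}e^{-nT/2T_*}$ & $n(r^{-1}\sinh t-t)$\\
$\chi^2$ & $T^{-\alpha}e^{-\alpha T_*/T}$ & $2\alpha(t-r\sinh t)$
\end{tabular}
\end{center}
Hence lognormal and inverse $\chi^2$ superstatistics are admissible exactly
when $T_*\le T_H$, whereas $\chi^2$ superstatistics never is. For $T_*\le T_H$
its only defect is a lack of weight at low temperatures. This can be repaired
without touching the power law.

\section{Application to cosmic ray energy spectra}

Let $w_q$ be the normalized density in the last line of the table. Inserted
into (\ref{mix}) it gives
\begin{equation}
p_q(E)\propto E^2(1+E/a)^{-k}, \label{pq}
\end{equation}
with $T_*$ as in (\ref{star}). This is the spectrum fitted to cosmic rays in
\cite{beck09}. We say that an ensemble reproduces $p_q$ with {\em residual
temperature} $T_1$ if, for some $C>0$ and some $M$,
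\begin{equation}
p(E)=Cp_q(E)+O(E^Me^{-E/T_1}),\qquad E\to\infty. \label{res}
\end{equation}
This implies agreement to all orders in $1/E$. For $T_1\le T_H$ the remainder
falls off as fast as the spectrum of a fireball at rest, and we call it
thermal.

\medskip
{\em The smallest residual temperature among all admissible ensembles is
\begin{equation}
T_1=\begin{cases}T_*&\mbox{if }T_*\ge T_H,\\
T_He^{-\tau}&\mbox{if }T_*<T_H,\mbox{ where }\tau>0,\
\dfrac{\sinh\tau}{\tau}=\dfrac{T_H}{T_*}.\end{cases} \label{opt}
\end{equation}
Among critical ensembles it is $\max(T_*,T_H)$. In particular, a thermal
remainder is possible if and only if $T_*\le T_H$.}
\medskip

We need a standard fact, which will be used again in section 5.

\medskip\noindent
(F) {\em An entire function $G(s)$ of order at most 1 vanishes identically if
it is bounded for ${\rm Re}\,s\le0$, is polynomially bounded on the positive
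axis, and tends to 0 along the negative axis.}
\medskip

\noindent
Indeed, the Phragm\'en--Lindel\"of theorem \cite{titch} says that a function
of order less than 2 which is bounded on the edges of a quadrant is bounded
inside. Applying it to $G(s)/(1+s)^M$ in the two right quadrants shows that
$G$ is a polynomial. The last condition makes it zero.

Now $(p-Cp_q)/E^2=\int e^{-\beta E}\nu(d\beta)$, where $\nu$ is $\beta^3/2$
times the difference of the two distributions of $\beta$. With
$\beta_1=1/T_1$, the range $\beta\ge\beta_1$ contributes $O(e^{-\beta_1E})$.
If (\ref{res}) holds, (F) applies to
$G(s)=\int_{\beta<\beta_1}e^{(\beta_1-\beta)s}\nu(d\beta)$, so $\nu$ vanishes
below $\beta_1$. Thus (\ref{res}) is equivalent to
\begin{equation}
w(T)=Cw_q(T)\qquad\mbox{for }T>T_1. \label{hot}
\end{equation}
If $T_*>T_H$, then $w_q$ increases on $[T_H,T_*]$, and (\ref{c1}) forces
$T_1\ge T_*$. This value is attained by the critical ensemble whose density is
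$Cw_q$ above $T_*$ and constant on $[T_H,T_*]$. If $T_*\le T_H$, then
(\ref{c2}) requires $t\ge r\sinh t$ for $0<t<\log(T_H/T_1)$, which gives the
lower bound in (\ref{opt}). It is attained by taking $w=Cw_q$ above $T_H$ and
$w(T)=C\max\{w_q(T),w_q(T_H^2/T)\}$ below. A critical ensemble cannot have
$T_1<T_H$, since $t=r\sinh t$ does not hold on an interval. It attains
$T_1=T_H$ with $w(T)=Cw_q(T_H^2/T)$ below $T_H$. This proves the statement.

By (\ref{hot}) and (\ref{W}), the last ensemble is unique up to an admixture
of fireballs at rest:
\begin{equation}
\mu(dy)\propto\sinh y\,(1-re^{-y})\,\exp\{-\alpha(y+re^{-y})\}\,dy.
\label{mu0}
\end{equation}
The invariant volume of velocity space is proportional to $\sinh^2y\,dy$. The
density of (\ref{mu0}) with respect to it behaves as $(1-r)/y+O(1)$ for small
$y$, and is bounded only for $r=1$. We arrive at the following law.

\medskip
{\em A critical ensemble with bounded velocity density can reproduce
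(\ref{pq}) with a thermal remainder if and only if
\begin{equation}
T_0=(3-2q)\,T_H,\qquad\mbox{or }\ T_0=(2-q)\,T_H
\mbox{ in the escort convention.} \label{law}
\end{equation}}

The limiting temperature is then the most probable apparent temperature.
Unlike the postulate of \cite{beck00,beck09}, eq.~(\ref{law}) gives $T_0=T_H$
at $q=1$. Linear relations have also been discussed in \cite{wilk09,sena},
with a slope that depends on the medium. Here the slope is fixed.

When (\ref{law}) holds, the remainder is also small in total. Since $\Delta<0$
for $r=1$, we have $w\ge Cw_q$ everywhere, and hence
\begin{equation}
p=Cp_q+(1-C)\,p_{\rm soft},
\end{equation}
where $p_{\rm soft}$ is a normalized mixture of thermal spectra with $T<T_H$.
Normalization gives $1/C=\int_{T_H}^\infty(1+T_H^2/T^2)w_q\,dT$. Under $w_q$
the variable $\alpha T_H/T$ is $\Gamma$-distributed with shape $\alpha-1$, so
\begin{equation}
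\frac1C=P(\alpha-1,\alpha)+\Big(1-\frac1\alpha\Big)P(\alpha+1,\alpha),
\end{equation}
with $P$ the regularized lower incomplete gamma function. For $q=11/9$, that
is $\alpha=5/2$, this is $0.828+0.204$. Thus 97\% of all particles follow the
Tsallis law exactly, although no fireball is hotter than $T_H$.

The cosmic ray fit in \cite{beck09} has $q=1.215$ and $T_0=107$ MeV. For this
$q$ and $T_H=180$ MeV, eq.~(\ref{law}) gives
\begin{equation}
T_0=103\ \mbox{MeV}.
\end{equation}
Conversely, the fitted values give $T_H=188$ MeV. The agreement to 4\%
involves no further parameter. It should be read with some caution, since
(\ref{pq}) neglects rest masses and propagation effects.

\section{Massive particles and quantum statistics}

Let the particles now have mass $m>0$, and put $z=m/T_H$ and $E=m\cosh\eta$.
We consider critical ensembles with rest-frame occupation numbers
$1/(e^{E'/T_H}+\delta)$, where $\delta=0,-1,+1$ for Boltzmann, Bose and Fermi
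statistics. Define the odd function
\begin{equation}
\kappa(\zeta)=\frac{\sinh\zeta\cosh\zeta}{e^{z\cosh\zeta}+\delta}.
\end{equation}
The rest-frame rapidity $\zeta>0$ of a particle has density proportional to
$\kappa(\zeta)\sinh\zeta$. Given $\zeta$ and $y$, the energy is uniform
between $m\cosh(\zeta-y)$ and $m\cosh(\zeta+y)$, an interval of length
$2m\sinh\zeta\sinh y$. A single fireball therefore gives a spectrum
proportional to $(2\sinh y)^{-1}\int_{\eta-y}^{\eta+y}\kappa\,d\zeta$, which
for $\delta=0$ is the formula of \cite{siemens}. Averaging over $y$, and
dropping a constant factor, we obtain
\begin{equation}
p(E)=\int_{-\infty}^\infty W(t)\,\kappa(\eta-t)\,dt+\mu(\{0\})\,\kappa(\eta),
\label{conv}
\end{equation}
with $W$ given by the second formula in (\ref{W}). Note that
$\int We^t\,dt\le1$.

The Tsallis spectrum with the occupation numbers of \cite{beck09} is
\begin{equation}
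p_q(E)\propto\frac{\sinh\eta\cosh\eta}{(1+E/a)^k+\delta},\qquad
p_q(E)=\sum_{j\ge0}c_je^{-s_j\eta}. \label{series}
\end{equation}
To obtain the series, put $\xi=e^{-\eta}$. For $\delta=0$ the spectrum is
proportional to $\xi^\alpha(1-\xi^4)(1+2a\xi/m+\xi^2)^{-k}$. The generating
function of the Gegenbauer polynomials gives
\begin{equation}
s_j=\alpha+j,\qquad c_j\propto C^{(k)}_j(-a/m)-C^{(k)}_{j-4}(-a/m),
\label{geg}
\end{equation}
where polynomials of negative degree are zero. For $\delta=\pm1$ we first
expand in powers of $(1+E/a)^{-k}$, which gives the exponents $lk-2+j$ with
$l\ge1$. In all cases the series converges absolutely for $\eta$ above some
$\eta_0$, the leading term has $s_0=\alpha$ and $c_0>0$, and all other
exponents are at least $\alpha+1$.

We write $\hat g(s)=\int_{-\infty}^\infty e^{st}g(t)\,dt$. The function
$\hat\kappa(s)=2\int_0^\infty\sinh(s\zeta)\kappa(\zeta)\,d\zeta$ is positive
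and increasing for $s>0$, and grows faster than any exponential. Therefore
\begin{equation}
U(t)=\sum_{j\ge0}\frac{c_j}{\hat\kappa(s_j)}\,e^{-s_jt} \label{U}
\end{equation}
converges, together with its derivatives, for all real $t$. For large $t$ the
first term dominates and $U'(t)<0$. Let $t_c$ be the smallest nonnegative
number such that $U'\le0$ on $[t_c,\infty)$.

\medskip
{\em For every $m$, $T_0$, $T_H$ and $\alpha>1$, and for each of the three
statistics, the critical ensemble
\begin{equation}
\mu(dy)\propto-\sinh y\;U'(y)\,dy,\qquad y>t_c, \label{mum}
\end{equation}
has the spectrum $p(E)=Cp_q(E)+O(E^2e^{-E/T_1})$ with $T_1=T_He^{t_c}$.}
\medskip

The measure (\ref{mum}) is nonnegative, and finite because $\alpha>1$. By
(\ref{W}) it has $W(t)=CU(\max\{|t|,t_c\})$. For $s\ge\alpha$ we have
\[
\int_{-\infty}^\infty e^{s\zeta}|\kappa|\,d\zeta
=\hat\kappa(s)+2\int_0^\infty e^{-s\zeta}\kappa\,d\zeta
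\le{\rm const}\cdot\hat\kappa(s).
\]
For $\eta>\eta_0$ we may thus integrate (\ref{U}) term by term, with absolute
convergence, and find $\int U(t)\kappa(\eta-t)\,dt=p_q(E)$. Hence
\begin{equation}
p(E)-Cp_q(E)=\int_{-\infty}^{t_c}\big(W(t)-CU(t)\big)\kappa(\eta-t)\,dt.
\label{rem}
\end{equation}
Fix $\eta_1>\max\{\eta_0,t_c+1\}$ and let $\eta>\eta_1$, $t<t_c$. For
$\zeta\ge1$, $\kappa(\zeta)$ lies between constant multiples of
$e^{2\zeta-z\cosh\zeta}$. Moreover $\cosh(\eta-t)-\cosh(\eta_1-t)$ decreases
with $t$. It follows that
\begin{equation}
\frac{\kappa(\eta-t)}{\kappa(\eta_1-t)}
\le{\rm const}\cdot e^{2\eta-z\cosh(\eta-t_c)}=O(E^2e^{-E/T_1}), \label{ratio}
\end{equation}
where we used $z\cosh(\eta-t_c)\ge(E-m/2)/T_1$. Since (\ref{rem}) converges
absolutely at $\eta=\eta_1$, this proves the statement.

For Boltzmann statistics everything is explicit. In this case $\kappa$ is the
derivative of $-z^{-2}(1+z\cosh\zeta)e^{-z\cosh\zeta}$, and integration by
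parts gives
\begin{equation}
\hat\kappa(s)=\frac{2s}{z^2}\big(K_s(z)-zK_s'(z)\big), \label{bessel}
\end{equation}
with $K_s$ the modified Bessel function. The rapidity distribution becomes
\begin{equation}
\mu(dy)\propto\sinh y\sum_{j\ge0}
\frac{C^{(k)}_j(-a/m)-C^{(k)}_{j-4}(-a/m)}{K_{\alpha+j}(z)-zK'_{\alpha+j}(z)}
\,e^{-(\alpha+j)y}\,dy,\qquad y>t_c. \label{explicit}
\end{equation}
For $m\to0$ the series reduces term by term to the expansion of (\ref{mu0}).
We now show that this solution is forced.

\medskip
{\em Let $\delta=0$. If a critical ensemble reproduces $p_q$ with residual
temperature $T_He^{t_1}$, $t_1\ge0$, then $t_1\ge t_c$, and its rapidity
distribution is given by (\ref{explicit}) for $y>t_1$.}
\medskip

First, $\hat\kappa$ has no zeros with ${\rm Re}\,s>0$. This is a variant of
P\'olya's theorem on the zeros of $K_s$ \cite{polya}. The function
$u(v)=K_s(e^v)$ satisfies $u''=(e^{2v}+s^2)u$, and at a zero $s\ne0$ of
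(\ref{bessel}) it has $u'=u$ at $v=\log z$. Multiplying by $\bar u$ and
integrating, we get
\[
-s^2\int_{\log z}^\infty|u|^2dv
=|u(\log z)|^2+\int_{\log z}^\infty\big(|u'|^2+e^{2v}|u|^2\big)dv>0,
\]
so $s$ is purely imaginary.

Now take $W$ from the given ensemble. Set $V=W-CU$ for $t>t_1$ and $V=0$
otherwise, and let $H(\eta)=\int V(t)\kappa(\eta-t)\,dt$. By (\ref{ratio}),
with $t_1$ in place of $t_c$, the range $t<t_1$ contributes to $p-Cp_q$ only
within the error allowed in (\ref{res}). So do fireballs at rest. Hence, for
some $M$,
\[
H(\eta)=O\big(\exp\{M\eta-\tfrac z2e^{\eta-t_1}\}\big),\qquad\eta\to+\infty.
\]
For $\eta\to-\infty$, $H$ also decays doubly exponentially, because $V$ is
integrable and vanishes below $t_1$. Thus $\hat H$, like $\hat\kappa$, is
entire of order at most 1. For large positive $s$,
\[
|\hat H(s)|\le{\rm const}\cdot e^{st_1}(2/z)^s\,\Gamma(s+M),\qquad
\hat\kappa(s)\ge{\rm const}\cdot(2/z)^s\,\Gamma(s),
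\]
the latter by (\ref{bessel}) and $K_s(z)\sim\frac12\Gamma(s)(2/z)^s$. For
${\rm Re}\,s<1$ the integral $\hat V$ converges and
$\hat H=\hat V\hat\kappa$. Since $\hat\kappa\ne0$ for ${\rm Re}\,s>0$, the
quotient $\hat H/\hat\kappa$ continues $\hat V$ to an entire function. By
Hadamard's factorization theorem \cite{titch} its order is at most 1. Now
$e^{-st_1}\hat V(s)$ satisfies all conditions of (F), so $V=0$ and $W=CU$
above $t_1$. As $W$ is nonincreasing there, $t_1\ge t_c$, and the proof is
complete.

In particular, a thermal remainder is possible exactly when the series in
(\ref{explicit}) is nonnegative for all $y>0$. The velocity density is then
bounded exactly when the series vanishes at $y=0$. This is the form that
(\ref{law}) takes at finite mass.

The distribution (\ref{mum}) depends on $m$, so one ensemble need not give the
full Tsallis form for all species. It does give them a common index. If
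$W(t)e^{\alpha t}$ is bounded and tends to $A>0$, dominated convergence in
(\ref{conv}) yields
\begin{equation}
p(E)\sim A\,\hat\kappa(\alpha)\,(2E/m)^{-\alpha} \label{index}
\end{equation}
for every mass and statistics.

\section{Application to differential cross sections in $e^+e^-$ annihilation}

For an isotropic ensemble the density of transverse momenta is
$p_T\int_0^\infty dp_L\,p(E)/(|\vec p\,|E)$. The ensembles constructed above
therefore give
\begin{equation}
\frac1\sigma\frac{d\sigma}{dp_T}={\rm const}\cdot p_T\int_0^\infty
\frac{dp_L}{\big(1+a^{-1}\sqrt{p_T^2+p_L^2+m^2}\,\big)^k+\delta}
+O\big(p_T^{3/2}e^{-p_T/T_1}\big). \label{pt}
\end{equation}
The first term is the formula of \cite{beck09}, before the approximations made
there. The error has the form of Hagedorn's original spectrum.
Eq.~(\ref{pt}) is unchanged if each fireball is given an arbitrary boost along
the jet axis.

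One may ask whether other anisotropic flows can evade the conditions of
section 4. They cannot.

\medskip
{\em Let $m=\delta=0$, and let critical fireballs have an arbitrary
distribution of velocity vectors. Then (\ref{pt}) can hold with $T_1=T_H$ if
and only if $T_*\le T_H$. The transverse four-velocity can in addition have a
bounded density if and only if (\ref{law}) holds.}
\medskip

Existence for $T_*\le T_H$ follows from (\ref{mu0}). For the converse we first
show that any flow is equivalent to a superstatistics of fireballs at rest.
Take the jet axis as the third axis. After a longitudinal boost and a
rotation, a fireball moves along the first axis with four-velocity
$u_T=\sinh y_T$. Write a null momentum in terms of a spinor,
$E+\vec p\cdot\vec\sigma=2\psi\psi^\dagger$, so that $p_T=2|\psi_1\psi_2|$. A
standard complex Gaussian $\psi$ describes isotropic emission, with direction
independent of the energy $E'$. The boost $\psi\mapsto e^{y_T\sigma_1/2}\psi$
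changes its covariance matrix to $e^{y_T\sigma_1}$. Wick's theorem then gives,
for $l=0,1,2,\ldots$,
\begin{equation}
\langle|\psi_1\psi_2|^{2l}\rangle
=l!^2\sum_{j=0}^l\binom lj^2\cosh^{2l-2j}y_T\,\sinh^{2j}y_T
=l!^2\,\langle D^{2l}\rangle,
\end{equation}
where $D=|\cosh y_T+e^{i\phi}\sinh y_T|$ and $\phi$ is a uniform angle. The
ratio $p_T/E'$ is bounded and depends only on the direction of emission, so
these moments determine its law. It is the law at rest, multiplied by an
independent factor $D$. The apparent temperature is thus $T=T_HD$.

Put $D=e^t$. From $e^{2t}=\cosh2y_T+\sinh2y_T\cos\phi$, the density of $t$ is
$e^t/(\pi\sqrt{u_T^2-\sinh^2t})$. The moving fireballs therefore contribute
\begin{equation}
T_Hw(T_He^t)=h(\sinh t),\qquad
h(\xi)=\Big\langle\frac{\Theta(u_T-|\xi|)}{\pi\sqrt{u_T^2-\xi^2}}\Big\rangle,
\label{abel}
\end{equation}
where $\Theta$ is the step function. A fireball at rest has the $p_T$ density
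$\frac12\beta^3p_T^2K_1(\beta p_T)$. The identity
\[
\int_R^\infty\frac{K_1(\beta p_T)\,dp_T}{\sqrt{p_T^2-R^2}}
=\frac{\pi e^{-\beta R}}{2\beta R}
\]
turns the error bound in (\ref{pt}) into a bound on a Laplace transform. As in
section 4 we conclude that $w=Cw_q$ above $T_H$, that is,
$h(\sinh t)\propto\exp\{-\alpha(t+re^{-t})\}$ for $t>0$. So $h$ is smooth on
$[0,\infty)$, and $h'(0)$ has the sign of $r-1$. Integrating (\ref{abel})
gives ${\rm Prob}(u_T>u)=2\int_0^\infty h(\sqrt{u^2+v^2})\,dv$. The
azimuthally averaged density in the transverse plane is then
\begin{equation}
-\frac1\pi\int_0^\infty\frac{h'(\sqrt{u^2+v^2})}{\sqrt{u^2+v^2}}\,dv
=-\frac{h'(0)}\pi\log\frac1u+O(1),\qquad u\to0.
\end{equation}
It becomes negative for $r>1$, is unbounded for $r<1$, and is bounded for
$r=1$. This proves the statement.

The $e^+e^-$ fits of \cite{beck09} use the escort convention, with
$q\le11/9$ and $T_0=(1-q/3)T_H$. They satisfy $T_0\le(2-q)T_H$ at every center
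of mass energy. For all these parameters the massless formula (\ref{pt}) is
therefore produced by Hagedorn fireballs with a thermal remainder. The
equality (\ref{law}) would correspond to temperatures between 120 and 137 MeV
rather than 180 MeV. Within the massless description, these fits thus call
either for such cooler fireballs or for a velocity density that is singular at
$u_T=0$.

So far $q$ has been an input. It can be calculated once the dynamics of the
fireballs is specified, as the following idealized model shows. An element of
a classical relativistic string has velocity $(\vec n_1+\vec n_2)/2$, where
the unit vectors $\vec n_1,\vec n_2$ describe left- and right-moving waves
\cite{kibble}. Assume that for an element chosen uniformly in energy these
vectors have a continuous joint density, not identically zero on
$\vec n_1=\vec n_2$. Assume also that at a fixed time each element becomes a
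critical fireball, with multiplicity proportional to its rest mass. Then
$\omega=1/\cosh^2y=(1-\vec n_1\cdot\vec n_2)/2$ has a continuous density
$\varphi$ on $[0,1]$ with $\varphi(0)>0$. The rest mass per unit energy is
$\sqrt\omega$, and $\sinh y=\sqrt{(1-\omega)/\omega}$. Eq.~(\ref{W}) gives
\begin{equation}
W(t)\propto\int_0^{1/\cosh^2t}\frac{\omega\,\varphi(\omega)}{\sqrt{1-\omega}}
\,d\omega\sim8\varphi(0)\,e^{-4t}.
\end{equation}
By (\ref{index}), $\alpha=4$ for all species and all such $\varphi$. In the
isotropic case the cross section decays as $p_T^{-4}$, also after longitudinal
boosts. This corresponds to the escort index $q=6/5$, close to the values
fitted at high energies in \cite{bediaga,beck00}. The two assumptions define a
model and are not derived from QCD; a different rule for the multiplicity
would change the index.

\section{Conclusion}

We have shown how superstatistical power laws can coexist with Hagedorn's
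limiting temperature. Fluctuations of the rest temperature that are strong
enough to give a power law contradict the bootstrap. Fluctuations of the
velocity do not, and for massless particles they generate precisely the
superstatistics satisfying (\ref{c1}) and (\ref{c2}). For every mass and for
all three statistics, an explicit ensemble of fireballs at $T_H$ reproduces
the Tsallis spectra with exponential accuracy. In the massless case we found
the optimal error exponent and derived the relation (\ref{law}) in place of a
postulate.

We have used published fit parameters and have not refitted any data. At finite
mass the threshold $t_c$ is determined by an explicit series rather than in
closed form. Consistency with the limiting temperature does not by itself
select a value of $q$, such as $11/9$. It turns the calculation of $q$ into a
question about the velocity distribution of the fireballs.

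\end{document}
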